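\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Dq}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}

\begin{document}

\title{Central extension theory of (2+1)-dimensional dispersionless systems:\\ existence and uniqueness of the Hamiltonian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonian structures of (2+1)-dimensional dispersionless Lax hierarchies are determined. For a Lax function with rational derivative that satisfies a regularity condition, residue formulas give a Poisson tensor and the Hamiltonians of all flows, without Dirac reduction. In a wide class of nonlocal operators, the multiples of this tensor are the only ones preserved by any flow other than a translation. Thus the higher $R$-matrix brackets do not survive central extension as Hamiltonian structures of these hierarchies. The examples include the $r$-th dispersionless modified KP and Dym equations.
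\end{abstract}

\section{Introduction}

A classical $R$-matrix on a Poisson algebra produces infinitely many compatible Poisson brackets (Li \cite{Li}), and with them multi-Hamiltonian dispersionless systems in (1+1) dimensions. B\l aszak and Szablikowski \cite{BS} combined this theory with the central extension of Reyman and Semenov-Tian-Shansky \cite{RS}. They obtained the hierarchies
\begin{equation}\label{lax0}
L_t=B_y+p^r(B_pL_x-B_xL_p),\qquad r\in\mathbb{Z},
\end{equation}
where $L$ and $B$ are Laurent polynomials in $p$. Their work leaves two problems. First, the linear bracket restricts to a given family of Lax operators only for finitely many $r$. The other cases call for a Dirac reduction, which was carried out in a few instances and was seen to fail in two. Second, they could not establish the Jacobi identity for the higher brackets after central extension.

On the first problem, the closest work is that of Krichever and Phong \cite{KP}, who found a universal symplectic form for dispersive equations $[\py-L,\partial_t-B]=0$. Dispersionless hierarchies with several poles go back to Krichever \cite{Kr} and Zakharov \cite{Za}. On the second problem, Zakharov and Konopelchenko \cite{ZK} concluded, by expanding in powers of the fields, that only one-dimensional equations have a recursion operator that is regular in their sense. This does not decide the matter for the nonlocal operators of dispersionless theory. Many multidimensional dispersionless equations do have nonlocal recursion operators \cite{MaS,MS}, and central extensions of other Lie algebras do give bi-Hamiltonian systems in (2+1) dimensions \cite{SS,Sz}. Marvan and Sergyeyev \cite{MS} point out that the class of systems with recursion operators has not been characterized.

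We solve both problems for \emph{regular} Lax functions (Definition \ref{reg}). These may have any number of fixed or moving poles and logarithmic terms, and $p^r$ may be replaced by any nonzero rational function.
\begin{enumerate}
\item Every regular Lax function generates a commuting Hamiltonian hierarchy, with explicit symplectic operator and Hamiltonians (Theorems \ref{flows} and \ref{ham}). Our two-form is a dispersionless counterpart of the one in \cite{KP}.
\item Each flow that is not a translation has exactly one Hamiltonian structure, up to a constant factor (Theorem \ref{uniq}). This rests on an obstruction to recursion operators for genuinely nonlinear systems, integrable or not (Theorem \ref{nogo}). We use the expansion of \cite{ZK}, but we allow singular symbols and read the obstruction from the double zero of the resonance function at parallel wave vectors.
\item The translation invariant Lax operators of \cite{BS} are regular for all $r$, apart from an explicit degenerate series that contains the two failures found there (Theorem \ref{laurent}).
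\end{enumerate}

The theory is formal, as in \cite{BS}. Uniqueness refers to operators that can be expanded at a constant background, with arbitrarily nested nonlocal terms. It does not concern the bilocal operators of \cite{SF}, the higher forms proposed in \cite{KP} on special function spaces, or brackets in which $y$ is a time and there are infinitely many fields \cite{CDM}.

Section 2 fixes the calculus, and section 3 proves the obstruction. Sections 4 and 5 treat existence and uniqueness. Section 6 applies them to Laurent polynomials, and section 7 contains examples.

\section{Hamiltonian dynamics with nonlocal terms: symbols}

We use the symbolic method of Gel'fand and Dikii; see \cite{Wa} for its (2+1)-dimensional version. The ground field is $\mathbb{C}$. The fields $u=(u_1,\dots,u_n)$ are measured from a constant background. A wave vector $\kappa=(\xi,\eta)$ stands for $(\px,\py)$, and its slope $\sigma=\eta/\xi$ stands for $\Dq=\px^{-1}\py$.

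\begin{definition}\label{ring}
For $j\geq1$, let $\R_j$ be the space of expressions
\[
\sum f^{i_1\dots i_j}(\kappa_1,\dots,\kappa_j)\,u_{i_1}\cdots u_{i_j},
\]
where $\kappa_l$ acts on the $l$-th factor. The \emph{symbols} $f$ are rational functions, symmetrized over the pairs $(i_l,\kappa_l)$. Their denominators are products of factors $d(\sum_{l\in I}\kappa_l)$, with $I$ nonempty and $d$ a nonzero polynomial in two variables. We put $\R=\prod_{j\geq1}\R_j$.
\end{definition}

Elements of $\R$ are multiplied by multiplying their symbols and symmetrizing. The field $\F=\mathbb{C}(\xi,\eta)$ acts on $\R_j$ through the total wave vector $\kappa_1+\dots+\kappa_j$. For $X\in\R^n$, the derivation $\partial_X$ replaces each factor $u_i$ in turn by $X_i$, and its wave vector by the total wave vector of $X_i$. It commutes with $\F$.

The symbol of a product $fg$ has in its denominator only sums over proper subsets $I$. It can therefore be restricted to total wave vector zero, and we denote this restriction by $\iint fg$. Functionals are sums of such integrals, finite in each degree, and $\langle f,g\rangle=\iint\sum_if_ig_i$. The integral commutes with $\partial_X$ and annihilates $(fg)_x$ and $(fg)_y$.

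We freely adjoin $n$-tuples $v,w,h$ of test variables, which $\partial_X$ annihilates. A functional linear in $w$ equals $\langle w,g\rangle$ for a unique $g$, found by eliminating the wave vector of $w$. This defines adjoints, and it defines gradients by $\partial_wH=\langle w,dH\rangle$.

An \emph{operator} $\Phi$ is an $n$-tuple $\Phi v$ of series in $u,v$ that is linear in $v$. An example is the linearization $K'v=\partial_vK$. We write $\Phi=\Phi_0+\Phi_1+\cdots$ according to the degree in $u$. If $\det\Phi_0(\kappa)\not\equiv0$, then $\Phi$ is inverted by a geometric series. So the class contains all differential operators with coefficients analytic at the background, and it is closed under composition and under such inversions. The coefficients may be nonlocal in the same way.

A skew-adjoint operator $J$ is \emph{symplectic} if the cyclic sum of $\langle w,(\partial_hJ)v\rangle$ over $v,w,h$ vanishes. A skew-adjoint $\theta$ is \emph{Poisson} if the cyclic sum of $\langle w,(\partial_{\theta h}\theta)v\rangle$ vanishes. The system $u_t=K$ \emph{preserves} $\Theta$, and has $\Phi$ as a \emph{recursion operator}, if respectively
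\begin{equation}\label{inv}
\partial_K\Theta=K'\Theta+\Theta K'^*,\qquad \partial_K\Phi=K'\Phi-\Phi K'.
\end{equation}

The next facts are standard \cite{Do}. Their proofs use only the chain rule, the symmetry of second derivatives and the existence of adjoints, so they hold in $\R$.

\begin{lemma}\label{std}
\begin{enumerate}
\item[(i)] If $g\in\R^n$ and $g'=g'^*$, then $g=dH$ for $H=\int_0^1\langle u,g(\lambda u)\rangle\,d\lambda$.
\item[(ii)] The inverse of an invertible symplectic operator is Poisson.
\item[(iii)] If $\theta$ is Poisson, then $u_t=\theta\,dH$ preserves $\theta$. The map $H\mapsto\theta\,dH$ sends Poisson brackets to commutators, up to sign.
\item[(iv)] If a system preserves $\Theta$ and an invertible $\theta$, then $\Theta\theta^{-1}$ is a recursion operator.
\end{enumerate}
\end{lemma}

\section{Recursion operators of genuinely nonlinear systems}

Consider a system
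\begin{equation}\label{sys}
u_t=K=\Lambda u+\tfrac12Q(u,u)+\cdots,
\end{equation}
where $Q$ is symmetric and $\Lambda(\kappa)$ is homogeneous of degree one. Suppose that for $\sigma$ in some disc $U$ the matrix $\Lambda$ has a holomorphic basis of eigenvectors $e_\alpha(\sigma)$, with eigenvalues $\omega_\alpha=\xi c_\alpha(\sigma)$. Write $\alpha\sim\beta$ if $c_\alpha\equiv c_\beta$.

We take all slopes in $U$. This is an open condition, so it loses no information about rational symbols. For $\kappa=\kappa'+\kappa''$, define components by
\[
Q(\kappa',\kappa'')\bigl(e_\alpha(\sigma'),e_\beta(\sigma'')\bigr)=\sum_\gamma Q^\gamma_{\alpha\beta}\,e_\gamma(\sigma),
\]
and similarly for other symbols.

Let $\Cs=\{\sigma'=\sigma''\}$ be the set of parallel pairs. A factor $d(\kappa')$, $d(\kappa'')$ or $d(\kappa'+\kappa'')$ cannot vanish identically on $\Cs$. Hence \emph{every symbol in $\R_2$ is holomorphic at a generic point of $\Cs$}.

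\begin{theorem}\label{nogo}
Assume that
\begin{enumerate}
\item[(a)] no $c_\alpha$ is an affine function of $\sigma$;
\item[(b)] for $\alpha\sim\beta\sim\gamma$, the restriction of $Q^\gamma_{\alpha\beta}$ to $\Cs$ is a nonzero function if and only if $\alpha=\beta=\gamma$.
\end{enumerate}
Then a recursion operator $\Phi$ of \eqref{sys} is determined by $\Phi_0$, and $\Phi_0e_\alpha=\phi_\alpha e_\alpha$ with constants $\phi_\alpha$.
\end{theorem}

\begin{proof}
In degree zero, the second equation of \eqref{inv} gives $[\Lambda,\Phi_0]=0$. So the components $\Phi^\beta_\alpha$ of $\Phi_0$ vanish unless $\alpha\sim\beta$. In degree one it reads
\[
\Phi_1(\Lambda v,u)+\Phi_1(v,\Lambda u)-\Lambda\Phi_1(v,u)=Q(\Phi_0v,u)-\Phi_0Q(v,u).
\]
For $\alpha\sim\beta\sim\gamma$ this becomes
\begin{equation}\label{deg1}
\Delta\,\Phi^\gamma_{\alpha\beta}=\sum_{\delta\sim\alpha}\Bigl(Q^\gamma_{\delta\beta}\,\Phi^\delta_\alpha(\kappa')-\Phi^\gamma_\delta(\kappa)\,Q^\delta_{\alpha\beta}\Bigr),
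\end{equation}
where $\Delta=\omega_\alpha(\kappa')+\omega_\alpha(\kappa'')-\omega_\alpha(\kappa'+\kappa'')$.

The function $\omega_\alpha$ is homogeneous of degree one, so its gradient depends only on the slope. Therefore $\Delta$ and its first derivatives vanish on $\Cs$. The same is then true of the left side of \eqref{deg1} at generic points of $\Cs$.

Take $\gamma=\beta\neq\alpha$ and restrict to $\Cs$. By (b) we get $Q^\beta_{\beta\beta}\Phi^\beta_\alpha(\kappa')=0$. Thus $\Phi_0$ is diagonal, with entries $\phi_\alpha(\kappa)$.

Now take $\alpha=\beta=\gamma$. The right side of \eqref{deg1} is
\[
Q^\alpha_{\alpha\alpha}\bigl(\phi_\alpha(\kappa')-\phi_\alpha(\kappa'+\kappa'')\bigr).
\]
Near a generic point of $\Cs$, divide by $Q^\alpha_{\alpha\alpha}$, differentiate in $\kappa''$ and restrict to $\Cs$. The result is $\nabla\phi_\alpha(\kappa'+\kappa'')=0$. As $\kappa'+\kappa''$ fills an open set, $\phi_\alpha$ is constant.

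It remains to show that $\Phi_0=0$ implies $\Phi=0$. The lowest nonzero term $\Phi_j$, $j\geq1$, would satisfy
\[
\Bigl(\sum_{l=0}^j\omega_{\alpha_l}(\kappa_l)-\omega_\gamma(\kappa)\Bigr)\Phi^\gamma_{\alpha_0\dots\alpha_j}=0,\qquad \kappa=\sum_{l=0}^j\kappa_l .
\]
Applying $\partial_{\eta_0}\partial_{\eta_1}$ to the first factor gives $-c_\gamma''(\sigma)/\xi$. By (a), that factor vanishes on no open set. So $\Phi_j=0$, a contradiction.
\end{proof}

For $u_t=V(u)u_x+W(u)u_y$ with distinct $c_\alpha$, the restriction of $Q^\alpha_{\alpha\alpha}$ to $\Cs$ is $\xi$ times the derivative of a characteristic speed along its own eigenvector. Condition (b) is then genuine nonlinearity of plane waves in the sense of Lax.

This condition cannot be dropped. The Pavlov equation $u_t=\Dq u_y+uu_y-u_x\Dq u$ has $Q=(\xi'-\xi'')(\sigma'-\sigma'')$, which vanishes on $\Cs$. It has the recursion operator $\Dq+u-u_x\px^{-1}$ \cite{MaS}.

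\section{Centrally extended Poisson algebras of rational functions}

Fix a nonzero rational function $\varphi(p)$ and put
\[
dP=dp/\varphi,\qquad f_P=\varphi f_p,\qquad \{f,g\}=f_Pg_x-f_xg_P .
\]
The brackets of \cite{BS} have $\varphi=p^r$. Let $S$ be a finite subset of the Riemann sphere containing $\infty$ and the zeros and poles of $\varphi$. Let $\Os$ be the algebra of rational functions with poles in $S$.

\begin{definition}\label{reg}
A \emph{Lax function} is a power series
\[
L=L^0(p)+\sum_{i=1}^nu_i\ell_i(p)+\cdots,\qquad L-L^0\in\Os[[u_1,\dots,u_n]],
\]
such that $s=L^0_P$ belongs to $\Os$. It is \emph{regular} if $s$ has degree $n\geq1$ as a map of the sphere and, for generic $\sigma$, the roots $p_1,\dots,p_n$ of $s(p)=\sigma$ satisfy $\det\ell_i(p_\alpha)\neq0$.
\end{definition}

The term $L^0$ enters only through $s$ and may contain logarithms. A moving pole is included by expanding it around its background position. Every nonconstant $s$ comes from a regular Lax function, as the choice $\ell_i=p^{i-1}$ shows.

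Let $z_a$ be a local coordinate at $a\in S$, and set
\[
A=\bigoplus_{a\in S}\ \prod_{j\geq1}\R_j((z_a)),\qquad G=\prod_{j\geq1}\R_j\otimes\Os .
\]
Expansion at all points of $S$ makes $G$ a subalgebra of $A$. On $A$ we introduce
\begin{equation}\label{D}
(f,g)=\iint\sum_{a\in S}\Res_a f_ag_a\,dP,\qquad Df=f_y+\{f,L\}.
\end{equation}
The operator $D$ is the tensor of the centrally extended Lie--Poisson bracket, before any $R$-matrix is applied. Equation \eqref{lax0} reads $L_t=DB$.

\begin{lemma}\label{basic}
The pairing \eqref{D} is ad-invariant, and $(G,G)=0$. The operator $D$ is a skew-adjoint derivation of the bracket, preserves $G$, and is invertible on $A$.
\end{lemma}

\begin{proof}
We have $\{fg,F\}=(fgF_x)_P-(fgF_P)_x$. The first term has no residue and the second has zero integral. So $\{\cdot,F\}$ is skew-adjoint, also when $F$ contains a field-independent term such as $L^0$. Hence $D$ is skew-adjoint. It is a derivation by the Jacobi identity, and it preserves $G$ because $\Os$ is closed under $f\mapsto f_P$. The residue theorem gives $(G,G)=0$.

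The part of $D$ that preserves the degree in the fields is multiplication by $\eta-\xi s$. This is a nonzero element of the field $\F((z_a))$, over which $\R_j((z_a))$ is a vector space. The rest of $D$ raises the degree, so a geometric series inverts $D$.
\end{proof}

For $c\in\Os$, choose $b(p)$ with $b_P=c$. Logarithms in $b$ are harmless, since it enters only through $\{b,f\}=cf_x$ and $Db=cL_x$. The next proof treats $L$ as a slice for the gauge action of $G$, in the manner of Drinfeld and Sokolov \cite{DS}.

\begin{theorem}\label{flows}
Let $L$ be regular. For every $c\in\Os$ there is a unique pair $K_c\in\R^n$, $B\in b+G$ such that
\begin{equation}\label{lax}
\partial_{K_c}L=DB .
\end{equation}
The symbols of $K_c$ are homogeneous of degree one, and the flows $u_t=K_c$ commute.
\end{theorem}

\begin{proof}
The function $\eta-\xi s$ has $n$ simple zeros $p_\alpha$, none of them in $S$. So the quotient of $\F\otimes\Os$ by this function has dimension $n$. By regularity, $\ell_1,\dots,\ell_n$ form a basis of it. Consequently, each element of $\R_j\otimes\Os$ has a unique representation
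\[
\sum_iK_i^{(j)}\ell_i-(\eta-\xi s)B^{(j)},\qquad K_i^{(j)}\in\R_j,\quad B^{(j)}\in\R_j\otimes\Os .
\]
The part of \eqref{lax} of degree $j$ equates this expression to one built from terms of $K_c$ and $B$ of lower degree. Induction gives existence and uniqueness. Rescaling all wave vectors by $\epsilon$ multiplies $D$ by $\epsilon$, so uniqueness gives the homogeneity.

For two solutions $(K,B)$ and $(\tilde K,\tilde B)$, the derivation property yields
\[
[\partial_K,\partial_{\tilde K}]L=D\bigl(\partial_K\tilde B-\partial_{\tilde K}B+\{\tilde B,B\}\bigr).
\]
The argument of $D$ lies in $G$. By uniqueness for $b=0$, the commutator vanishes.
\end{proof}

To find the Hamiltonian structure, we pull back the Kirillov--Kostant form $D^{-1}$ to the family of Lax functions. Unlike a Poisson tensor, a two-form can always be restricted. Write $L_v=\partial_vL$ and $L_{vw}=\partial_v\partial_wL$.

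\begin{theorem}\label{ham}
Let $L$ be regular. The formula
\begin{equation}\label{J}
\langle w,Jv\rangle=(L_w,D^{-1}L_v)
\end{equation}
defines an invertible symplectic operator. With the Poisson operator $\theta=J^{-1}$, we have $K_c=\theta\,dH_c$ for every $c\in\Os$, where
\begin{equation}\label{H}
H_c=\int_0^1\Bigl(\sum_iu_i\frac{\partial L}{\partial u_i},\,D^{-1}(cL_x)\Bigr)\Big|_{u\to\lambda u}\frac{d\lambda}{\lambda}.
\end{equation}
The functionals $H_c$ are in involution.
\end{theorem}

\begin{proof}
The operator $J$ is skew-adjoint because $D$ is. Put $X_v=D^{-1}L_v$. From $\partial_hD=\{\cdot,L_h\}$ we obtain
\[
\langle w,(\partial_hJ)v\rangle=(L_{wh},X_v)-(X_w,L_{vh})+(X_w,\{X_v,DX_h\}).
\]
The first two terms cancel in the cyclic sum. By ad-invariance, the cyclic sum of the third is
\[
(DX_w,\{X_v,X_h\})+(X_w,D\{X_v,X_h\})=0 .
\]
So $J$ is symplectic.

By the residue theorem, its field-independent part is
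\[
(J_0)_{ij}=\sum_{a\in S}\Res_a\frac{\ell_i\ell_j\,dP}{\eta-\xi s}=\sum_{\alpha=1}^n\frac{\ell_i(p_\alpha)\ell_j(p_\alpha)}{\xi\,s_P(p_\alpha)} .
\]
This matrix is invertible by regularity. Hence $J$ is invertible and $\theta$ is Poisson.

Let $Y=D^{-1}(cL_x)$. Equation \eqref{lax} gives $D^{-1}\partial_{K_c}L=Y+(B-b)$. Both $L_w$ and $B-b$ lie in $G$, so
\[
\langle w,JK_c\rangle=(L_w,Y).
\]
The series $Z=b-Y$ satisfies $DZ=0$, which is the Novikov--Lax equation of \cite{BS}. Differentiating it along $v$ gives
\[
D(\partial_vY)=\{Z,L_v\}=D\{Z,X_v\}.
\]
Thus $\partial_vY=\{Z,X_v\}$, and
\[
\partial_v(L_w,Y)=(L_{vw},Y)+(DX_w,\{Z,X_v\}).
\]
The operators $D$ and $\{Z,\cdot\}$ are skew-adjoint and commute, so the right side is symmetric in $v$ and $w$. Lemma \ref{std}(i) now gives $JK_c=dH_c$, with $H_c$ as in \eqref{H}.

Since the flows commute and $\theta$ is invertible, the bracket of two Hamiltonians has zero gradient. It has no constant term, so it vanishes by Euler's identity.
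\end{proof}

\section{Uniqueness of the Hamiltonian structure}

If $c=\epsilon_1+\epsilon_2s$ with constant $\epsilon_i$, then $B=\epsilon_1P+\epsilon_2L$ and $K_c=\epsilon_1u_x+\epsilon_2u_y$ is a translation. We call all other flows \emph{nontrivial}.

\begin{theorem}\label{uniq}
Let $L$ be regular and let $u_t=K_c$ be a nontrivial flow. Then all its recursion operators are constant multiples of the identity. Every operator $\Theta$ preserved by the flow is a constant multiple of $\theta$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Theorem \ref{nogo}. Choose $U$ so that the roots $p_\alpha(\sigma)$ are simple, lie outside $S$, and satisfy $\det\ell_i(p_\alpha)\neq0$. For $e\in\mathbb{C}^n$ put $\ell_e=\sum_ie^i\ell_i$. Define $e_\alpha(\sigma)$ by requiring that $f_\alpha=\ell_{e_\alpha}$ satisfy $f_\alpha(p_\beta)=\delta_{\alpha\beta}$. Write
\[
L=L^0+\ell_u+\tfrac12L_2(u,u)+\cdots,\qquad B=b+B_1u+\tfrac12B_2(u,u)+\cdots .
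\]

The linear part of \eqref{lax} is
\[
\ell_{\Lambda e}=(\eta-\xi s)B_1e+\xi c\,\ell_e .
\]
Evaluation at the roots gives $\Lambda e_\alpha=\xi c_\alpha e_\alpha$, with $c_\alpha(\sigma)=c(p_\alpha(\sigma))$. It follows that
\[
B_1e_\alpha=g_\alpha f_\alpha,\qquad g_\alpha=\frac{c(p)-c_\alpha(\sigma)}{s(p)-\sigma}.
\]
If some $c_\alpha$ were affine, we would have $c=\epsilon_1+\epsilon_2s$ on an open set, and hence everywhere. So (a) holds.

Next apply the quadratic part of \eqref{lax} to $e_\alpha(\sigma')$ and $e_\beta(\sigma'')$. With $f_\alpha,g_\alpha$ taken at $\sigma'$ and $f_\beta,g_\beta$ at $\sigma''$, it reads
\begin{align*}
\ell_{Q(e_\alpha,e_\beta)}={}&(\eta-\xi s)B_2(e_\alpha,e_\beta)+\bigl(\xi c-\omega_\alpha(\kappa')-\omega_\beta(\kappa'')\bigr)L_2(e_\alpha,e_\beta)\\
&+\xi''(g_\alpha f_\alpha)_Pf_\beta-\xi'g_\alpha f_\alpha(f_\beta)_P\\
&+\xi'(g_\beta f_\beta)_Pf_\alpha-\xi''g_\beta f_\beta(f_\alpha)_P .
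\end{align*}
Let $\alpha\sim\beta\sim\gamma$, take a generic point of $\Cs$, and set $p=p_\gamma$. The left side becomes $Q^\gamma_{\alpha\beta}$, and the first line on the right vanishes. Since $g_\alpha=g_\beta=g_\gamma$, the other two lines add up to $\xi(g_\gamma)_Pf_\alpha f_\beta$.

Near $p_\gamma$ we have $c(p)=c_\gamma(s(p))$, so $g_\gamma$ is a difference quotient of $c_\gamma$. Therefore
\begin{equation}\label{Q}
Q^\gamma_{\alpha\beta}\big|_{\Cs}=\tfrac12\,\xi\,c_\gamma''(\sigma)\,s_P(p_\gamma)\,\delta_{\alpha\gamma}\delta_{\beta\gamma}.
\end{equation}
Together with (a), this proves (b).

Let $\Phi$ be a recursion operator, and let $\ell(p)$ be the row $(\ell_1,\dots,\ell_n)$. The rows $\ell(p_\alpha)$ form the basis dual to $e_\alpha$. So Theorem \ref{nogo} gives
\[
\ell(p)\,\Phi_0\bigl(\xi,\xi s(p)\bigr)=\phi_\alpha\,\ell(p),\qquad p\in p_\alpha(U).
\]
Both sides are rational in $\xi$ and $p$, so each of these identities holds for all $p$. Hence all the constants $\phi_\alpha$ have one value $\phi$. The recursion operator $\Phi-\phi$ has no field-independent part, so it is zero by Theorem \ref{nogo}. The last assertion follows from Theorem \ref{ham} and Lemma \ref{std}(iii), (iv).
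\end{proof}

No Jacobi identity, compatibility or homogeneity was assumed for $\Theta$. By Lemma \ref{std}(iii), we obtain the answer to the question left in \cite{BS}.

\begin{corollary}
Let $L$ be regular, and let $\Theta$ be a skew-adjoint operator that is not a multiple of $\theta$. If even one nontrivial flow has the form $K_c=\Theta\,dH$, then $\Theta$ is not Poisson.
\end{corollary}

Thus no extension of Li's higher brackets by terms from $\R$ can make these hierarchies bi-Hamiltonian.

Polynomial dependence on $x,y,t$ gives no new recursion operators either. In that case the defining equation is $\Phi_t+\partial_K\Phi=[K',\Phi]$, and explicit derivatives of a solution are again solutions. By Theorem \ref{uniq}, any such dependence would lead to a solution $\epsilon_1x+\epsilon_2y+\epsilon_3t+\Psi$, with $\Psi$ autonomous and constants $\epsilon_i$ not all zero. In degree zero we would get
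\[
\epsilon_3=\epsilon_1\Lambda_\xi+\epsilon_2\Lambda_\eta+[\Lambda,\Psi_0].
\]
The diagonal entries read $\epsilon_3=\epsilon_1(c_\alpha-\sigma c_\alpha')+\epsilon_2c_\alpha'$. Differentiation gives $(\epsilon_2-\sigma\epsilon_1)c_\alpha''=0$, which forces all $\epsilon_i$ to vanish.

\section{Lax operators in Poisson algebras of Laurent series}

From now on $\varphi=p^r$, and the fields are no longer shifted by their background values. The $R$-matrices of \cite{BS} are labelled by $k=0,1,2$. Their admissible Lax operators, with the non-dynamical coefficients taken constant, are as follows.

For $k=0$ one has $r=0$, and $L$ is a polynomial of degree $N\geq2$ whose two highest coefficients are constant. For $k=1,2$ one has $L=\sum_{i=M}^Nu_ip^i$, of one of three types:
\begin{enumerate}
\item[(I)] $M\leq1-r\leq N$ and $M<N$, with $u_N$ constant ($k=1$) or $u_M$ constant ($k=2$);
\item[(II)] $M\leq N=-r$ ($k=1$);
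\item[(III)] $2-r=M\leq N$ ($k=2$).
\end{enumerate}
We choose any background with $u_N\neq0$ and, for $k=1,2$, with $u_M\neq0$.

The flows of \cite{BS} have the form $L_t=DB$, where $B$ is a Laurent polynomial obtained by truncating a solution of $DZ=0$. Take the integration constants in $Z$ independent of $x$ and $y$. By the uniqueness in Theorem \ref{flows}, these flows are then among the $K_c$ whenever $L$ is regular.

\begin{theorem}\label{laurent}
These Lax operators are regular, except when $k=1,2$ and
\begin{equation}\label{exc}
M=0,\ r\leq0\qquad\text{or}\qquad N=0,\ r\geq2 .
\end{equation}
Outside \eqref{exc}, every nontrivial flow therefore has exactly one Hamiltonian structure up to a factor. The operator $J$ is then a finite expression in differential operators and inverses of scalar first-order operators.
\end{theorem}

\begin{proof}
The $\ell_i$ are consecutive powers of $p$. By the Vandermonde formula, regularity amounts to $\deg s=n$. For $k=0$ both numbers equal $N-1$.

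For $k=1,2$, the function $s$ is the background value of $\sum_iiu_ip^{i+r-1}$. Outside \eqref{exc}, its poles at $\infty$ and $0$ have orders
\[
\nu=\max(N+r-1,0),\qquad \nu_0=\max(1-r-M,0).
\]
Their sum is $N-M$ for type (I) and $N-M+1$ for types (II) and (III). In each case this is the number of fields. Under \eqref{exc} one of the two orders drops, so $\deg s<n$.

To compute $J$, use
\[
D(ap^j)=a_yp^j+\sum_i(ju_{i,x}a-iu_ia_x)\,p^{i+j+r-1}.
\]
The highest term is $(T_ja)p^{j+\nu}$, where $T_j$ is a scalar first-order operator. Its background part is $-Nu_N\px$ if $\nu>0$, and contains $\py$ if $\nu=0$. So $T_j$ is invertible, and the coefficients of $D^{-1}L_v$ at $\infty$ are found one at a time. The same argument applies at $0$, which is needed only for $k=1,2$. Only finitely many coefficients enter \eqref{J}.
\end{proof}

The two Lax operators for which \cite{BS} reports a loss of the Hamiltonian structure are $p^2+up+v$ and $u$, both with $r=0$. Both fall under \eqref{exc}. We make no claim about the Hamiltonian structures of that series.

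\section{A list of Hamiltonian structures}

\paragraph{The case of $k=0$.}

\begin{example}
\emph{Dispersionless KP: $r=0$.}

Let $L=p^2+u$. Then $D^{-1}v=-\frac{1}{2p}\px^{-1}v+\cdots$ at infinity, so $\theta=2\px$, as is well known. For $c=3p^2$ we get
\[
u_t=\tfrac32uu_x+\tfrac34\Dq u_y,\qquad dH=\tfrac38(u^2+\Dq^2u).
\]
By Theorem \ref{uniq}, this equation preserves only the multiples of $\px$. The same conclusion holds for the dispersionless Toda tensor of \cite{BS}, where $r=1$ and $L=p+u+vp^{-1}$.
\end{example}

\paragraph{The case of $k=1$.}

\begin{example}
\emph{The $r$-th dispersionless modified KP equation \cite{Bl}: $r\in\mathbb{Z}$.}

Let $L=\frac{p^{2-r}}{2-r}+up^{1-r}$, with the first term replaced by $\log p$ when $r=2$. At the background $u=0$ we have $s=p$, so $L$ is regular. Here
\[
D(ap^j)=(E_ja)p^j-a_xp^{j+1},\qquad E_j=\py-(1-r)u\px+ju_x .
\]
For $c=p^2$ one finds $B=b+up^{2-r}+(\Dq u+\frac12u^2)p^{1-r}$ and
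\[
u_t=\Dq u_y+ruu_y+(1-r)u_x\Dq u-\tfrac12(1-r)u^2u_x .
\]

Write $D^{-1}(vp^{1-r})=\sum a_jp^j$. The two expansions are given by
\begin{align*}
&\text{at }0:&&a_{1-r}=E_{1-r}^{-1}v,&&a_{j+1}=E_{j+1}^{-1}\px a_j,\\
&\text{at }\infty:&&a_{-r}=-\px^{-1}v,&&a_{j-1}=\px^{-1}E_ja_j .
\end{align*}
Formula \eqref{J} selects $a_{2r-2}$, with a minus sign at infinity. Hence
\begin{align}
\theta&=E_{1-r}\,\px^{-1}E_{2-r}\cdots\px^{-1}E_{2r-2}&&(r\geq1),\\
J&=\px^{-1}E_{2r-1}\,\px^{-1}E_{2r}\cdots\px^{-1}E_{-r}\,\px^{-1}&&(r\leq0).
\end{align}
Each product contains $|3r-2|$ factors $E_j$. For $r=1$ we get $\theta=\py$, and for $r=0$ we get $J=(\Dq-u)\px^{-1}(\Dq-u)$. Up to rescaling, these are the two cases obtained in \cite{BS}.
\end{example}

\paragraph{The case of $k=2$.}

\begin{example}
\emph{The $r$-th dispersionless Dym hierarchy \cite{Bl}: $r\neq2$.}

Let $L=up^{2-r}$, with nonzero background. Then
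\[
D(ap^j)=a_yp^j-(F_ja)p^{j+1},\qquad F_j=(2-r)u\px-ju_x .
\]
The expansion of $D^{-1}(vp^{2-r})$ starts with $a_{2-r}=\py^{-1}v$ at $0$, and with $a_{1-r}=-F_{1-r}^{-1}v$ at $\infty$. It continues by $\py a_{j+1}=F_ja_j$. Formula \eqref{J} selects $a_{2r-3}$, so
\begin{align}
\theta&=F_{1-r}\,\py^{-1}F_{-r}\cdots\py^{-1}F_{2r-3}&&(r\leq1),\\
J&=\py^{-1}F_{2r-4}\,\py^{-1}F_{2r-5}\cdots\py^{-1}F_{2-r}\,\py^{-1}&&(r\geq3).
\end{align}
The case treated in \cite{BS} is $r=1$, where $\theta=u\Dq^{-1}\px u$. For $r=0$, the dispersionless Harry Dym equation $u_t=-\frac32(u\,\Dq u^{-1/2})_y$ has the Poisson tensor
\[
\theta=F_1\py^{-1}F_0\py^{-1}F_{-1}\py^{-1}F_{-2}\py^{-1}F_{-3},\qquad F_j=2u\px-ju_x,
\]
and no other apart from its multiples.
\end{example}

\paragraph{The case of moving poles.}

\begin{example}
\emph{A hierarchy with $2m$ fields: $r=1$.}

Let
\[
L=\sum_{j=1}^m\frac{\rho_j\,p}{p-e^{\psi_j}},\qquad \rho=\sum_j\rho_j,
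\]
at a background with nonzero $\rho_j$ and distinct poles. Then $\deg s=2m$. The $\ell_i$ span the functions $p\,f(p)/\prod_j(p-e^{\psi_j})^2$ with $\deg f<2m$, so $L$ is regular.

Near the $j$-th pole put $z=\log p-\psi_j$. For $X=X_0+X_1z+\cdots$ we have
\[
DX=\frac{\rho_jX_{0,x}}{z^2}+\frac{(\rho_jX_1)_x}{z}+\cdots,\qquad
\delta L=\frac{\rho_j\,\delta\psi_j}{z^2}+\frac{\delta\rho_j}{z}+\cdots .
\]
So $X=D^{-1}\delta L$ has $X_0=\px^{-1}\delta\psi_j$ and $\rho_jX_1=\px^{-1}\delta\rho_j$. At infinity $X=\py^{-1}\delta\rho+O(p^{-1})$, and there is no residue at $0$. Let $I$ be the identity matrix and $E$ the matrix with all entries $1$. In the variables $(\rho_j,\psi_j)$,
\[
J=\begin{pmatrix}-E\py^{-1}&I\px^{-1}\\ I\px^{-1}&0\end{pmatrix},\qquad
\theta=\begin{pmatrix}0&I\px\\ I\px&E\Dq^{-1}\px\end{pmatrix}.
\]
For $c=p$ we have $B=\mu p$ with $\mu=\exp(-\py^{-1}\rho_x)$, and
\[
\rho_{j,t}=(\mu\rho_je^{\psi_j})_x,\qquad \psi_{j,t}=(\mu e^{\psi_j})_x,\qquad H=\iint\mu\sum_j\rho_je^{\psi_j}.
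\]
In $H$, the constant and linear terms of the expansion at the background are omitted.
\end{example}

\end{document}
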